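\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\co}{\mathcal O}
\newcommand{\cy}{\mathcal Y}
\newcommand{\cz}{\mathcal Z}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\cb}{\mathcal B}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
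\theoremstyle{remark}
\newtheorem*{notation}{Notational convention}

\title[Versal deformations with a fundamental pencil]
{Versal deformations of SRCB manifolds with a fundamental pencil,
for arbitrary $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
LeBrun's twistor spaces over the connected sum of $n$ projective planes, and
more generally SRCB manifolds, are modifications of conic bundles over
$\P^1\times\P^1$. For $n=3$, Kreu\ss ler and Stevens constructed a versal
deformation of such a manifold together with two surfaces. For every $n\ge3$
we construct a versal deformation of the manifold together with a general
pencil of half-anticanonical divisors, with or without the two surfaces. For
$n=3$ this gives a versal deformation of the manifold itself. For $n=4$ it
gives the general deformation, which need not be Moishezon.
\end{abstract}

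\maketitle

\section*{Introduction}

We construct explicit deformations of a class of Moishezon threefolds, in a
range where the deformed manifolds need no longer be Moishezon. The class
contains the twistor spaces over $n\P^2=\P^2\#\cdots\#\P^2$ found by LeBrun
\cite{lb1}.

These threefolds come from conic bundles
\begin{equation}\label{conic}
w_1w_2=\vp\,w_0^2
\end{equation}
over $Q=\P^1\times\P^1$, whose discriminant $D\colon\vp=0$ has type $(n,n)$.
One contracts two sections to rational curves $C_1$, $C_2$ and takes a small
resolution $\wt Z$. Kreu\ss ler and Stevens \cite{ks} call the result an
\emph{SRCB manifold}. Two intersecting lines on $Q$ determine two surfaces
$\wt S_1,\wt S_2\subset\wt Z$. The main theorem of \cite{ks} gives an explicit
versal deformation of the triple $(\wt Z,\wt S_1,\wt S_2)$, provided that $n=3$
and that neither line lies in $D$. It is obtained by birational
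transformations from a family of double solids. The authors ask how the
construction might be extended to $n\ge4$.

The obstacle is that for $n\ge4$ the general deformation of a LeBrun twistor
space is not Moishezon \cite{ca,lp,po}. It therefore cannot be reached from
polynomial equations by birational transformations. Explicit models exist for
many special twistor spaces, by the work of Campana and Kreu\ss ler \cite{ck}
and of Honda \cite{ho1,ho2}, and Honda has shown that his double solids
degenerate to LeBrun spaces \cite{ho1}. All these models are Moishezon. For the
non-Moishezon deformations, existence follows from the vanishing of
obstructions \cite{lb2,ca}, and we know of no earlier explicit construction.

Our construction is analytic. We retain a pencil $V$ of fundamental
(half-anticanonical) divisors. In suitable affine coordinates $s,t$ on $Q$, its
members lie over the curves $st=u$. We require only that $V$ be
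\emph{admissible}, meaning that $D$ misses the four points with
$s,t\in\{0,\infty\}$. On every SRCB manifold the general pencil is admissible.

The base curve of $V$ is a cycle of four rational curves, and we smooth its
nodes with parameters $\ep_1,\dots,\ep_4$. A general member of the deformed
pencil will be a ruled surface blown up in $2n$ points of the new base curve.
Its ruling is described by a number $h$, which equals $u$ before deformation.
Near $u=0$ the surface is also a blown-up quadric. The two rulings of the
quadric correspond to $h$ and $\ep_2\ep_4a/h$, where $a$ is the product of the
coordinates of $n$ of the points. So the family of surfaces can be completed
over $u=0$ if
\begin{equation}\label{key}
h+\ep_2\ep_4\,a/h\quad\text{extends holomorphically in $u$.}
\end{equation}
There is a similar condition at $u=\infty$. We turn the two conditions into a
linear equation for $\log h$, which is solved by a geometric series. Gluing
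three families of surfaces and contracting one divisor then gives a family
$\wt\cz\to\Pi$. Its base is a smooth germ $\Pi\cong\Lambda\times(\C^4,0)$. The
factor $\Lambda$ parametrises discriminant curves, and the coordinates
$\alpha_i$ on $\C^4$ agree with the $\ep_i$ up to units.

\begin{theorem*}
Let $\wt Z$ be any SRCB manifold with $n\ge3$, and $V$ an admissible pencil.
\begin{enumerate}
\item The family $\wt\cz\to\Pi$ is versal for deformations of $(\wt Z,V)$.
\item Its restriction to $\alpha_1=\alpha_3=0$ is versal for deformations of
$(\wt Z,\wt S_1,\wt S_2,V)$, where $\wt S_1+\wt S_2$ is the member $u=\infty$.
\item For $n=3$ the family is versal for $\wt Z$ itself. Its pull-back to
$\Lambda\times\Bl_0\C^2\times\Bl_0\C^2$ is versal for the triples belonging to
all pairs of intersecting lines, including lines in $D$.
\item For $n=4$, every one-parameter deformation of $\wt Z$ with general
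Kodaira--Spencer class is induced from the family, for a suitable
admissible $V$.
\end{enumerate}
\end{theorem*}

Part (2) is the analogue of the theorem of \cite{ks} for all $n$; for $n=3$
the pencil imposes no condition. Part (3) dispenses with the auxiliary surfaces
and with the restriction on the lines. It also establishes in general the
blow-up structure of the base which was seen in examples in \cite{ks}. Part (4)
describes the general twistor deformation of a LeBrun space over $4\P^2$. For
smooth $D$ or in the twistor case, with $n\ge4$ and $V$ general, we also show
that a fibre is Moishezon precisely when
$\alpha_1\alpha_3=\alpha_2\alpha_4=0$.

For $n\ge4$ we do not obtain a single family versal for $\wt Z$ alone. There
are $4n-8$ directions of deformation transverse to the SRCB manifolds, and our
families account for at most eight parameters: four $\alpha_i$ and four for
$V$. For $n\ge5$ the general twistor space has algebraic dimension zero
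\cite{df,po}, so it is out of reach of any method based on a fibration.
Non-admissible pencils are not treated either. The base $\Pi$ is cut out by as
many period equations as the total geometric genus of $D$. In the twistor case
there are none.

Studying a twistor space through its fundamental pencil and the base curve is a
standard method, see \cite{po,ho1,hk}. Describing a rational surface by line
bundles on an anticanonical curve is in the spirit of Looijenga \cite{lo}.
Conditions like \eqref{key}, which express a reflection across a cut, occur in
the work of Nekrasov and Pestun \cite{np}. Series of iterated integrals
similar to ours are used for differentials on plumbed curves in \cite{gkn,hn}.
The cohomology of $\Theta_{\wt Z}$ is taken from \cite{ks}, which extends
\cite{lb2}.

Section \ref{sec1} describes an SRCB manifold as a family of surfaces, and
Section \ref{sec2} collects the deformation theory. The construction and the
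proof of the theorem occupy Section \ref{sec3}. In Section \ref{sec4} we study
the algebraic dimension of the fibres. Section \ref{sec5} spells out the
formulas in two cases.

\begin{notation}
The letter $e$ denotes one of the points $0,\infty$ of the $u$-line, with
local coordinates $u_0=u$ and $u_\infty=1/u$. Parameter spaces are germs, and
their representatives are shrunk without comment. Projective bundles
parametrise quotients.
\end{notation}

\section{SRCB manifolds and their pencils}\label{sec1}

Let $n\ge3$, and let $\bs=(s_0,s_1)$, $\bt=(t_0,t_1)$ be homogeneous
coordinates on $Q$. Put $s=s_1/s_0$ and $t=t_1/t_0$. Let $\vp$ define a reduced
curve $D$ of type $(n,n)$, all of whose branches are smooth. Its normalisation
$\nu\colon\wt D\to Q$ is then an immersion. We write $r$ for the number of
components of $\wt D$ and $g$ for the sum of their genera.

Let $W$ be the conic bundle \eqref{conic}, where $w_1/w_0$ and $w_2/w_0$ have
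bidegrees $(n-1,1)$ and $(1,n-1)$. Contracting the sections
$E_i\colon w_0=w_i=0$ gives a space $Z$. It is the quotient by $(\C^*)^2$ of
\[
\{w_1w_2=\vp(\bs,\bt)\}\setminus
\bigl(\{\bs=0,\ w_2=0\}\cup\{\bt=0,\ w_1=0\}\bigr)\subset\C^6 .
\]
Indeed, the part $\bs\ne0$, $\bt\ne0$ of this quotient is
$W\setminus(E_1\cup E_2)$. The parts $w_2\ne0$ and $w_1\ne0$ are the total
spaces of $\co(1-n)^{\oplus2}$ over the curves $C_1\colon\bs=0$ and
$C_2\colon\bt=0$, which are the images of $E_1$ and $E_2$. An \emph{SRCB
manifold} $\wt Z$ is a small resolution of $Z$.

The singularities of $Z$ have the form $xy=f_1\cdots f_k$, where the $f_i$
define the branches of $D$. Such a singularity has $k!$ small resolutions
\cite[Section 1]{ks}, which can be described as follows. The singularity
arises by blowing up the curve $f_1\cdots f_k=0$ of a smooth surface $x=0$ in a
smooth threefold. Instead, one orders the branches and blows them up one after
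the other, each taken in the strict transform of the surface. We call this
blowing up \emph{branch by branch}. The manifold $\wt Z$ prescribes an order at
each singular point of $D$.

Let $A_1$ and $A_2$ be the line bundles on $\wt Z$ of bidegrees $(1,0)$ and
$(0,1)$. The fundamental bundle is $F=A_1\otimes A_2$. The degree of $A_i$ is
$1-n$ on $C_i$ and $1$ on the other curve.

\begin{lemma}\label{cohom}
The spaces $H^0(A_1)$, $H^0(A_2)$, $H^0(F)$ have bases $s_i$, $t_j$, $s_it_j$
respectively. Restriction gives isomorphisms
\[
H^1(A_i)\cong H^1(A_i|_{C_i})\cong\C^{n-2},\qquad
H^1(F)\cong H^1(F|_{C_1})\oplus H^1(F|_{C_2})\cong\C^{2n-6}.
\]
These bundles have no higher cohomology, and $H^j(\co_{\wt Z})=0$ for $j>0$.
\end{lemma}

\begin{proof}
The singularities are rational, so we may compute on $W$. There $A_1$ becomes
$\co(1,0)(E_1)$, $A_2$ becomes $\co(0,1)(E_2)$, and $F$ becomes
$\co(1,1)(E_1+E_2)$. A line bundle on $Q$ has the same cohomology as its
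pull-back to $W$. The statements now follow from the restriction sequences for
$E_1$, $E_2$ and $E_1+E_2$.
\end{proof}

\begin{defn}
A two-dimensional subspace $V\subset H^0(F)$ is an \emph{admissible pencil} if,
in suitable coordinates, $V=\langle s_0t_0,s_1t_1\rangle$ and $D$ contains none
of the four points with $s,t\in\{0,\infty\}$.
\end{defn}

Admissible pencils form a dense Zariski open subset of $\Gr(2,H^0(F))$. We fix
one, together with such coordinates, and put $u=st$. The base scheme of $V$ is
the nodal cycle
\[
\Gamma=C_1+L_1+C_2+L_2,
\]
where $L_1$ and $L_2$ are the smooth conics over $(s,t)=(0,\infty)$ and
$(\infty,0)$. It misses the singular points of $Z$. Let
$\wh Z\subset Z\times\P^1$ and $Y\subset\wt Z\times\P^1$ be the blow-ups along
$\Gamma$. Both are given by $s_1t_1=us_0t_0$ and have exceptional divisor
$\Gamma\times\P^1$.

The map $u\colon\wt D\to\P^1$ is finite of degree $2n$. Fix $0<\rho<1/10$ such
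that $D$ is smooth and unramified over $0<|u_e|\le5\rho$. Over $|u_e|<5\rho$
the curve $\wt D$ is a union of discs, each with one point over $e$. Let $I_e$
be the union of the discs centred on the line $s=e$, and $J_e$ the union of
those centred on $t=e$. Each has degree $n$ over the $u$-line, and their images
in $Q$ are disjoint. The function $t$ is a unit on $I_e$, and $s$ is a unit on
$J_e$.

\begin{lemma}\label{models}
\begin{enumerate}
\item Over $\C^*$, the space $\wh Z$ is the blow-up of a family of ruled
surfaces containing $\Gamma$. The centre is $D$, embedded in $C_1\times\C^*$ by
$(t,u)$. The ruling joins $t\in C_1$ to $s=u/t\in C_2$. The bundle $A_2$
descends to the ruled surfaces and has degree one on the ruling.
\item Over $|u_e|<5\rho$, the space $\wh Z$ is the blow-up of the family of
quadrics $x_1y_1=ux_0y_0$ in $\P^3$. Their base curve is identified with
$\Gamma$, so that $t=y_1/y_0$ on $C_1=\{\mathbf x=0\}$ and $s=x_1/x_0$ on
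$C_2=\{\mathbf y=0\}$. The centre consists of the images of $I_e$ under $(t,u)$
and of $J_e$ under $(s,u)$. The pull-back of $\co(1)$ is $A_2$ twisted by the
exceptional divisor over $J_e$.
\end{enumerate}
In both cases $Y$ is obtained by blowing up branch by branch instead.
\end{lemma}

\begin{proof}
(1) The curve $st=u$ is a section of both rulings of $Q$. So the part of $W$
over it maps isomorphically onto the fibre of $\wh Z$. The fibre coordinate
$(w_0:w_1)=(w_2:\vp w_0)$ exhibits this family as the blow-up of a family of
ruled surfaces in $w_1=\vp=0$. The assertion on $A_2=\co(0,1)(E_2)$ is clear.

(2) Let $p_I(\bt,u)$ and $p_J(\bs,u)$ be the forms of degree $n$ whose roots
are the values of $t$ on $I_e$ and of $s$ on $J_e$. On the surface
$s_1t_1=us_0t_0$ in $Q\times\{|u_e|<5\rho\}$ they have no common zero. There
$\vp=p_Ip_J$, after multiplying $p_J$ by a unit depending on $u$. Hence
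\[
(\mathbf x:\mathbf y)=(p_I\bs:w_2\bt)=(w_1\bs:p_J\bt)
\]
defines a morphism from $\wh Z$ to the family of quadrics.

The preimage of $\mathbf y\ne0$ is given by $\bt\ne0$ and $(w_2,p_J)\ne0$. On
it $\xi=p_I/w_2=w_1/p_J$ is regular, and $w_1$ can be eliminated. This leaves
\[
\xi w_2=p_I,\qquad s_1t_1=us_0t_0,\qquad \bt\ne0,\qquad(\bs,w_2)\ne0,
\]
with $(\mathbf x:\mathbf y)=(\xi\bs:\bt)$. This is the strict transform of the
family of quadrics in the blow-up of the ideal $(x_0,x_1,p_I(\mathbf y,u))$.
The chart $\mathbf x\ne0$ is symmetric. There
$(\mathbf x:\mathbf y)=(\bs:\xi'\bt)$, where $\xi'$ defines the exceptional
divisor over $J_e$. This also gives the formula for $\co(1)$.
\end{proof}

\section{Infinitesimal deformations}\label{sec2}

We use the following results from \cite[Proposition 2.1, Lemma 2.2, Theorem
2.5 and their proofs]{ks}. First order deformations of the map $\nu$ form the
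space $H^0(N_\nu)$, and
\begin{equation}\label{hnull}
h^0(N_\nu)=4n+g-r .
\end{equation}
They induce deformations of $\wt Z$, and the sequence
\begin{equation}\label{exact}
H^0(N_\nu)\lra H^1(\Theta_{\wt Z})\lra H^1(N_{C_1})\oplus H^1(N_{C_2})\lra0
\end{equation}
is exact. Finally $H^2(\Theta_{\wt Z})=0$, so the Kuranishi space $B$ of
$\wt Z$ is smooth.

Let $A$ be one of $A_1,A_2,F$. By Lemma \ref{cohom} it extends uniquely to any
deformation of $\wt Z$. Its direct image complex on $B$ is represented,
compatibly with base change, by a matrix
\[
\Phi_A\colon H^0(A)\otimes\co_B\lra H^1(A)\otimes\co_B,\qquad\Phi_A(0)=0 .
\]

\begin{proposition}\label{matrices}
The $4n-8$ entries of $\Phi_{A_1}$ and $\Phi_{A_2}$ are part of a coordinate
system on $B$. For $n=4$ the same holds for the eight entries of $\Phi_F$.
\end{proposition}

\begin{proof}
The derivative of $\Phi_A$ in the direction $\theta$ sends a section $\sigma$
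to the obstruction to extending it. If $\sigma$ vanishes on $C_i$, the
obstruction restricts on $C_i$ to $d\sigma(\theta_i)$, up to a universal sign.
Here $\theta_i$ is the image of $\theta$ in $H^1(N_{C_i})$. Now $(ds_0,ds_1)$
identifies $N_{C_1}$ with $A_1^{\oplus2}|_{C_1}$, and likewise for $C_2$. So
the first claim follows from \eqref{exact} and Lemma \ref{cohom}.

The obstruction for $s_it_j$ is
$(t_j\,ds_i(\theta_1),\,s_i\,dt_j(\theta_2))$. For $n=4$ the multiplication
involved is the perfect pairing
$H^0(\co(1))\times H^1(\co(-3))\to H^1(\co(-2))$ on $\P^1$. This gives the
second claim.
\end{proof}

The surfaces $\wt S_i$ of \cite{ks} are members of the pencils $|A_i|$, and we
allow arbitrary members. A deformation of $\wt S_i$ is the zero set of a
section of the extension of $A_i$. Therefore, for every $n$, the space
\begin{equation}\label{triples}
\{(b,\sigma_1,\sigma_2)\in B\times|A_1|\times|A_2| :
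\Phi_{A_1}(b)\sigma_1=0,\ \Phi_{A_2}(b)\sigma_2=0\}
\end{equation}
is the base of a versal deformation of each triple $(\wt Z,\wt S_1,\wt S_2)$.

A deformation of the pair $(\wt Z,V)$ consists of a deformation of $\wt Z$ and
a free module of rank two of sections of the extension of $F$, reducing to $V$.
For the quadruple $(\wt Z,\wt S_1,\wt S_2,V)$ we take $\wt S_1=\{s_0=0\}$ and
$\wt S_2=\{t_0=0\}$. These surfaces are deformed as well, and their sum must
remain in the pencil.

\begin{lemma}\label{criterion}
A deformation of the pair, or of the quadruple, over a smooth germ $\Pi$ is
versal if its Kodaira--Spencer map is surjective.
\end{lemma}

\begin{proof}
A versal deformation of the pair exists over the subspace $B'$ of
$B\times\Gr(2,H^0(F))$ on which $\Phi_F$ kills the tautological subbundle. The
kernel of its Kodaira--Spencer map is the tangent space to the orbit of $V$
under the germ $G$ of $\Aut\wt Z$. Pull the given family back to $\Pi\times G$.
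Over $\{0\}\times G$ it is trivial, and so it is induced by
$\gamma\mapsto(0,\gamma V)$. By versality this map extends to a classifying map
$\Pi\times G\to B'$, and its differential is surjective. Hence $B'$ is smooth
and the map is a submersion. So the family is versal over $\Pi\times G$, and
therefore over $\Pi$. For the quadruple one adds the data and equations of
\eqref{triples}, with $\sigma_1\sigma_2$ in the tautological subbundle, and
argues in the same way.
\end{proof}

\section{A versal family for arbitrary $n$}\label{sec3}

We deform the three pieces of $Y$ given by Lemma \ref{models}, glue them, and
contract the exceptional divisor.

\subsection{Surfaces through the base curve}\label{surfaces}

Choose coordinates $z_1=t$, $z_2$, $z_3=s$, $z_4$ on $C_1,L_1,C_2,L_2$, such
that the $i$-th node is $z_i=\infty$, $z_{i+1}=0$. Indices are taken modulo
$4$. Smooth the nodes by the plumbing relations
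\[
z_i^{-1}z_{i+1}=\ep_i .
\]
This gives a family of curves $\Gamma_\ep$ over $(\C^4,0)$ with smooth total
space. If $p=\ep_1\ep_2\ep_3\ep_4\ne0$, then $\Gamma_\ep=\C^*/p^\Z$. Write
$[z]_i$ for the point $z_i=z$. Here and below, parameters in $\C^*$ range over
fixed compact sets and $\ep$ is sufficiently small.

For a divisor $\sum m_k[c_k]_{i_k}$, put $d_i=\sum_{i_k=i}m_k$ and
$c=\prod c_k^{m_k}$. Its line bundle depends only on these data, and we denote
it by $\co(d_1,d_2,d_3,d_4;c)$. For $p\ne0$ this is Abel's theorem. On a cycle
of rational curves it follows by comparing the values of a rational function
at the two nodes of each component. In families over a reduced base, the
resulting isomorphisms exist locally on the base by Grauert's theorem. We need
the bundles
\[
H_h=\co(1,0,1,0;h),\qquad M_c=\co(1,1,1-n,1;c),\qquad G_a=\co(1,1,1,1;a).
\]
The norm of $t$ under $u\colon\wt D\to\P^1$ is $c_0u^n$ for a constant $c_0$.
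We rescale $z_2$ so that $A_2|_\Gamma\cong M_{c_0}$.

Let $\pi\colon P\to\P^1$ be a ruled surface and $C\subset P$ a curve of degree
two on the ruling. If a line bundle $M$ has degree one on the ruling, then
$R\pi_*M(-C)=0$. Hence
\begin{equation}\label{recover}
P=\P\bigl(\pi_*(M|_C)\bigr),\qquad R^1\pi_*(M|_C)=0 .
\end{equation}
This holds in families too.

On $\Gamma$ the bundle $H_h$ is generated by two sections and has no $H^1$. So
it defines a map $\pi_h\colon\Gamma_\ep\to\P^1$ for small $\ep$. For $c$ near
$c_0$ put
\[
P(h,c)=\P(\pi_{h*}M_c),\qquad
X(h,a)=\P(\pi_{h*}G_a)\lra\P(H^0(G_a))=\P^3 .
\]
For $\ep=0$, formula \eqref{recover} shows that $P(u,c_0)$ is the ruled surface
of Lemma \ref{models}(1), and that $X(h,a)$ is the quadric $x_1y_1=hx_0y_0$.
Because $R^1\pi_{h*}$ vanishes there, the direct images remain locally free of
rank two and commute with base change. Generation by sections and being an
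embedding are open conditions. So $P(h,c)$ is a ruled surface containing
$\Gamma_\ep$, and $X(h,a)$ is the smooth quadric swept out by the lines spanned
by the divisors of $|H_h|$. Both depend holomorphically on all parameters.

\begin{lemma}\label{elementary}
Let $T_1,\dots,T_{2n}\in\C^*$ be distinct, with $\prod T_k=ch^n$. Divide the
indices into two sets $I$, $J$ of size $n$, and put $a=\prod_{i\in I}T_i$. Then
the blow-up of $P(h,c)$ in the points $[T_k]_1$ is isomorphic to the blow-up of
$X(h,a)$ in the points $[T_i]_1$, $i\in I$, and $[h/T_j]_3$, $j\in J$. The
isomorphism is the identity on $\Gamma_\ep$ and is holomorphic in the
parameters.
\end{lemma}

\begin{proof}
For $j\in J$ let $l_j$ be the strict transform of the fibre through $[T_j]_1$.
It meets $\Gamma_\ep$ transversally, in the single point $[h/T_j]_3$. Contract
the $l_j$ and the exceptional curves with index in $I$. The result is a ruled
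surface containing $\Gamma_\ep$. The bundle $\co(1)(\sum l_j)$ descends to it
and has degree one on the ruling. Its restriction to $\Gamma_\ep$ is
$\co(1,1,1,1;ch^n/\prod_JT_j)=G_a$. Now apply \eqref{recover}.
\end{proof}

\begin{lemma}\label{quadrics}
There are families of quadrics $X_0(\mu,a)$ and $X_\infty(\mu,a)$ containing
$\Gamma_\ep\subset\P(H^0(G_a))$, holomorphic in $(\mu,a,\ep)$ for $|\mu|<1/2$,
such that
\[
X(h,a)=
\begin{cases}
X_0(h+\ep_2\ep_4a/h,\,a)&\text{for }\rho\le|h|\le1/3,\\
X_\infty(1/h+\ep_1\ep_3h/a,\,a)&\text{for }\rho\le|1/h|\le1/3 .
\end{cases}
\]
Up to units, their determinants are $\mu^2-4\ep_2\ep_4a$ and
$\mu^2-4\ep_1\ep_3/a$.
\end{lemma}

\begin{proof}
The quadrics containing $\Gamma_\ep$ form a pencil. Choose an affine coordinate
on it, holomorphic in $(a,\ep)$, such that the coordinate $m(h)$ of $X(h,a)$
equals $h$ for $\ep=0$. Put $q=\ep_2\ep_4a$ and $\mu(h)=h+q/h$. We define
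$X_0(\mu,a)$ as the quadric with coordinate
\[
\frac1{2\pi i}\oint_{|h|=1}\frac{m(h)\,d\mu(h)}{\mu(h)-\mu}\;.
\]
This is holomorphic in all variables, and it equals $\mu$ for $\ep=0$.

By continuity it suffices to prove the stated identity for $p\ne0$. Then
$\Gamma_\ep$ is a smooth elliptic quartic. Every line bundle $H$ of degree two
on it determines a quadric of the pencil, and the only other bundle giving the
same quadric is $G_a\otimes H^{-1}$. Since $[z]_2=[\ep_2z]_3$ and
$[z]_4=[\ep_4z]_1$, we have $G_a\otimes H_h^{-1}\cong H_{q/h}$. The annulus
$|q|\le|h|\le1$ embeds in $\C^*/p^\Z$, and $\mu(h)$ maps its quotient by
$h\mapsto q/h$ onto a filled ellipse. Thus $m$ descends to an injective
meromorphic function on this ellipse. On the boundary $m$ is close to $h$, so
it winds once around $0$. As $m$ has at most one zero, counted with
multiplicity, it has no pole. Cauchy's formula now gives the identity.

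For $\ep=0$ the determinant is $\mu^2$ up to a unit. So in general it is a unit
times a monic quadratic polynomial in $\mu$. For $p\ne0$ the roots correspond
to the cones, that is, to $h^2=q$. Hence the polynomial is $\mu^2-4q$. The
substitution $z_i\mapsto1/z_{2-i}$ gives the statements on $X_\infty$.
\end{proof}

\subsection{The base space $\Pi$}\label{base}

Let $\ch$ be the base of the universal deformation of the branched covering
$u\colon\wt D\to\P^1$. It is obtained by unfolding each ramification point
$x\mapsto x^k$ to $x^k+b_2x^{k-2}+\dots+b_k$. So it is smooth, of dimension
$4n+2g-2r$ by the Hurwitz formula. We keep the names $\wt D$, $I_e$, $J_e$ for
the deformed coverings. Outside the $I_e$ and $J_e$ choose a symplectic
homology basis $\mathfrak a_1,\mathfrak b_1,\dots,\mathfrak a_g,\mathfrak b_g$.
Choose there also unramified base points $o_1,\dots,o_r$, one on each
component, over fixed values of $u$.

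Let $\cb_e$ be the Banach space of bounded holomorphic functions on
$\{|u_e|>\rho\}\subset\P^1$ which vanish at $u_e=\infty$. Our unknown is
$\psi=(\psi_0,\psi_\infty)\in\cb_0\oplus\cb_\infty$, and we put
\[
h=u\exp(\psi_0+\psi_\infty),\qquad\rho<|u|<1/\rho .
\]
Let $\wt D^\circ$ be the complement in $\wt D$ of the two sets
$J_e\cap\{|u_e|\le\rho\}$. There is a unique holomorphic differential $\omega$
on $\wt D^\circ$ such that
\begin{itemize}
\item $\omega-dh/h$ extends holomorphically to $J_0\cup J_\infty$;
\item the $\mathfrak a$-periods of $\omega$ are those of $dt/t$ on the original
curve.
\end{itemize}
For $\psi=0$ it is a differential of the third kind $\omega^0$. This exists
because its residues add up to zero on each component, as those of $dt/t$ do.
In general, outside the contours of integration,
\begin{equation}\label{omega}
\omega(x)=\omega^0(x)-\frac1{2\pi i}\sum_e\,
\oint_{y\in J_e,\ |u_e|=2\rho}\psi_e(u(y))\,\mathsf B(x,y).
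\end{equation}
Here $\mathsf B$ is the fundamental bidifferential with vanishing
$\mathfrak a$-periods \cite{fay}, taken to be zero between different
components. It is holomorphic off the diagonal. Both $\omega^0$ and $\mathsf B$
depend holomorphically on the point of $\ch$.

Introduce parameters $\alpha_1,\dots,\alpha_4$ and put
\[
\kappa_0=\alpha_2\alpha_4,\qquad\kappa_\infty=\alpha_1\alpha_3,\qquad
|\kappa_e|<\rho^2/8 .
\]
Let $\zeta_e,\zeta'_e$ be the roots of $\zeta^2-u_e\zeta+\kappa_e$. For
$|u_e|>\rho$ we label them by
$\zeta_e=\frac12u_e\bigl(1+\sqrt{1-4\kappa_e/u_e^2}\,\bigr)$, so that
$|\zeta_e'|\le2|\kappa_e|/\rho$. Let $f$ be holomorphic near $|u_e|\le4\rho$.
The Laurent series of $f(\zeta+\kappa_e/\zeta)$ is invariant under
$\zeta\mapsto\kappa_e/\zeta$. Hence, for $|\zeta_e|,|\zeta_e'|<3\rho$,
\begin{equation}\label{laurent}
f=\langle f\rangle_0+\sum_{k\ge1}\langle f\rangle_k
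\bigl(\zeta_e^k+(\zeta_e')^k\bigr),\qquad
\langle f\rangle_k=\frac1{2\pi i}\oint_{|\zeta|=3\rho}
f\Bigl(\zeta+\frac{\kappa_e}\zeta\Bigr)\frac{d\zeta}{\zeta^{k+1}}\;.
\end{equation}
Define
\[
R_ef=\sum_{k\ge1}\langle f\rangle_k\,(\zeta_e')^k\in\cb_e .
\]
The operator $R_e$ kills constants. As
$|\langle f\rangle_k|\le(3\rho)^{-k}\sup|f|$, its norm is $O(|\kappa_e|)$.

The equation which governs the construction is
\begin{equation}\label{linear}
\begin{aligned}
\psi_0&=\log(\zeta_0/u_0)+R_0f_0,&
f_0&=\textstyle\int\Tr_{I_0}\omega-2\psi_\infty,\\
\psi_\infty&=-\log(\zeta_\infty/u_\infty)+R_\infty f_\infty,\qquad&
f_\infty&=\textstyle\int\Tr_{I_\infty}\omega-2\psi_0 .
\end{aligned}
\end{equation}
Traces and norms are taken along $u$. The constants of integration do not
affect the equation. Since $I_e$ is disjoint from $J_0\cup J_\infty$, formula
\eqref{omega} shows that $\psi\mapsto f_e$ is a bounded affine map for the
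supremum norm on $|u_e|\le4\rho$. So \eqref{linear} has the form
$\psi=\psi^0+K\psi$. Both $\psi^0$ and the linear operator $K$ are holomorphic
in the parameters and have norm $O(|\kappa_0|+|\kappa_\infty|)$. From now on
$\psi$ denotes the unique solution
\begin{equation}\label{series}
\psi=\psi^0+K\psi^0+K^2\psi^0+\cdots .
\end{equation}
It is holomorphic on $\ch\times(\C^4,0)$ and vanishes for
$\kappa_0=\kappa_\infty=0$.

Let $\tau_1,\dots,\tau_r$ be further parameters, near the values $t(o_k)$. We
define $\Pi\subset\ch\times(\C^*)^r\times\C^4$ by the $g$ equations stating
that the $\mathfrak b$-periods of $\omega$ are those of $dt/t$ on the original
curve. Over $\Pi$ all periods of $\omega$ on $\wt D^\circ$ lie in $2\pi i\Z$.
So we get a holomorphic function $T\colon\wt D^\circ\to\C^*$, given on the
$k$-th component by
\[
T(x)=\tau_k\exp\int_{o_k}^x\omega .
\]
The function $h/T$ extends to a unit on $J_0\cup J_\infty$. Let
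$\Lambda\subset\Pi$ be the subspace $\alpha=0$.

\begin{lemma}\label{smooth}
The germ $\Pi$ is smooth and $\alpha\colon\Pi\to\C^4$ is a submersion. Over
$\Lambda$ the map $(u/T,T)\colon\wt D\to Q$ is a deformation of $\nu$, and it
identifies the tangent space of $\Lambda$ with $H^0(N_\nu)$.
\end{lemma}

\begin{proof}
Over the a priori non-reduced space $\Lambda$ we have $h=u$. Near every point
of $\wt D$ one of $T$ and $u/T$ is a unit, so $(u/T,T)$ is a morphism. At the
origin it is $\nu$. The induced map from the Zariski tangent space of $\Lambda$
to $H^0(N_\nu)$ is injective, because a deformation of $\nu$ determines the
deformations of the covering $u=st$ and of the values $t(o_k)$. But $\Lambda$
is defined by $g$ equations in a manifold of dimension $4n+2g-r$. By
\eqref{hnull} the map is bijective, and the equations have independent
differentials already on $\alpha=0$. All claims follow.
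\end{proof}

Put $a_e=\Nm_{I_e}T$, a unit on $|u_e|<5\rho$. Fix the constants in
\eqref{linear} by $\int\Tr_{I_e}\omega=\log a_e$, and set
\begin{equation}\label{eps}
\ep_1=\alpha_1\exp\langle f_\infty\rangle_0,\qquad
\ep_2=\alpha_2\exp(-\langle f_0\rangle_0),\qquad
\ep_3=\alpha_3,\qquad\ep_4=\alpha_4 .
\end{equation}
Then $\ep\colon\Pi\to\C^4$ is also a submersion.

\begin{proposition}\label{closing}
We have $\Nm T=ch^n$, where $c$ is a function on $\Pi$. The functions
\[
\mu_0=h+\ep_2\ep_4a_0/h,\qquad\mu_\infty=1/h+\ep_1\ep_3h/a_\infty
\]
extend holomorphically to $\{|u_e|<2\rho\}\times\Pi$. The determinant of
$X_e(\mu_e,a_e)$ is a unit times $u_e^2-4\kappa_e$.
\end{proposition}

\begin{proof}
Near $e$ we have
$\Tr\omega-n\,dh/h=\Tr_{I_e}\omega+\Tr_{J_e}(\omega-dh/h)$. So this
differential is holomorphic on $\P^1$, hence zero. This proves the first claim.

For $|\zeta|,|\zeta'|<3\rho$ put
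\[
\eta(\zeta,\zeta')=\zeta\exp\Bigl(\sum_{k\ge1}\langle f_0\rangle_k(\zeta')^k
+\psi_\infty(\zeta+\zeta')\Bigr).
\]
For $|u|\le2\rho$ both roots $\zeta_0,\zeta_0'$ lie in this range. Write
$\eta=\eta(\zeta_0,\zeta_0')$ and $\eta'=\eta(\zeta_0',\zeta_0)$. Equation
\eqref{linear} says that $h=\eta$ for $|u|>\rho$. By \eqref{laurent} and
\eqref{eps},
\[
\eta\eta'=\kappa_0\exp\bigl(f_0-\langle f_0\rangle_0+2\psi_\infty\bigr)
=\ep_2\ep_4a_0 .
\]
Therefore $\mu_0=\eta+\eta'$. This is symmetric in the two roots, so it is
holomorphic in $u$ and the parameters. Moreover
$\mu_0^2-4\ep_2\ep_4a_0=(\eta-\eta')^2$. The symmetric holomorphic function
$(\eta-\eta')/(\zeta_0-\zeta_0')$ equals $1$ at the origin of $\Pi$, so it is a
unit. Since $(\zeta_0-\zeta_0')^2=u^2-4\kappa_0$, Lemma \ref{quadrics} gives
the determinant. At $\infty$ the same argument applies to
$1/h$, $1/a_\infty$, $-f_\infty$ and $-\psi$.
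\end{proof}

\subsection{The family $\cy\to\Pi$}

Let $\cg\to\Pi$ be the family of curves $\Gamma_\ep$. Its total space is
smooth, since $\ep$ is a submersion. Cover $\P^1$ by
\[
U=\{|u_0|>3\rho/2,\ |u_\infty|>3\rho/2\},\qquad U_e=\{|u_e|<2\rho\}.
\]
\begin{itemize}
\item Over $U\times\Pi$ take the ruled surfaces $P(h(u),c)$. Blow up the image
of $\wt D$ under $([T]_1,u)$.
\item Over $U_e\times\Pi$ take the quadrics $X_e(\mu_e(u),a_e(u))$. Blow up the
image of $I_e$ under $([T]_1,u)$ and that of $J_e$ under $([h/T]_3,u)$.
\end{itemize}
These maps are small deformations of the immersions in Lemma \ref{models}.
Their images lie in $\cg\times\P^1$, at points where both this divisor and the
ambient family are smooth over $\Pi$. Near a singular point of $D$ we blow up
branch by branch, in the order prescribed by $\wt Z$. Elsewhere the maps are
embeddings. All centres are smooth over $\Pi$, so the blow-ups are flat over
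$\Pi$ and commute with base change.

Over $U\cap U_e$ the $2n$ values of $T$ are distinct and have product $ch^n$.
There $X_e(\mu_e,a_e)=X(h,a_e)$ by Lemma \ref{quadrics}. So Lemma
\ref{elementary} glues the three pieces. We obtain a space $\cy$, proper over
$\P^1\times\Pi$ and flat over $\Pi$. It contains $\ce=\cg\times\P^1$ as a
Cartier divisor; on the quadrics, $\ce$ is cut out by a second member of the
pencil.

Over $\Lambda$ we have $\ep=0$, $h=u$ and $\mu_e=u_e$. Consider the family of
SRCB manifolds defined by the maps $(u/T,T)$, with the fixed pencil $V$, and
normalise $z_2$ on each as in Section \ref{surfaces}. The three pieces are then
those of Lemma \ref{models}. By the last statement of Lemma \ref{models}(2),
the passage between the two descriptions given there is exactly the
transformation of Lemma \ref{elementary}. So $\cy|_\Lambda$ is the blow-up of
this family along the base curves. In particular the central fibre is $Y$.

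\subsection{$\cy\lra\wt\cz$}

\begin{proposition}\label{contract}
The divisor $\ce$ can be contracted to $\cg$. The result is a deformation
$\wt\cz\to\Pi$ of $(\wt Z,V)$, and the base scheme of the deformed pencil
is $\cg$.
\end{proposition}

\begin{proof}
Along $\ce$ the space $\cy$ is smooth, because $\ce$ is a smooth Cartier
divisor. At the other points of $Y$ it is smooth by flatness. On $Y$ we have
$\co(\ce)=F\otimes u^*\co(-1)$, so $\co(\ce)$ has degree $-1$ on the fibres of
$\ce\to\cg$. By the theorem of Nakano and Fujiki \cite{na,fn}, there is a
manifold $\wt\cz\supset\cg$ whose blow-up along $\cg$ is
$\beta\colon\cy\to\wt\cz$. The map to $\Pi$ descends to $\wt\cz$.

The Koszul complex of the coordinates of $\Pi$ resolves $\co_Y$ on $\cy$. As
$R\beta_*\co_\cy=\co_{\wt\cz}$, the corresponding Koszul complex on $\wt\cz$
represents $R\beta_*\co_Y$. It has therefore no cohomology in negative degrees.
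So $\wt\cz$ is flat over $\Pi$, and its central fibre has structure sheaf
$\beta_*\co_Y$. The maps $\beta|_Y$ and $Y\to\wt Z$ have the same fibres, so
this central fibre is $\wt Z$. In the same way $\wt\cz|_\Lambda$ is the family
of SRCB manifolds considered above.

The bundle $\co(\ce)\otimes u^*\co(1)$ descends to an extension of $F$, and the
two sections of $\co(1)$ give a deformation of $V$. Its base scheme is flat
over $\Pi$, being a relative complete intersection. It contains the flat family
$\cg$ and has the same central fibre, so it equals $\cg$.
\end{proof}

Let $\Delta\subset\Pi$ be given by $\alpha_1=\alpha_3=0$. Over $\Delta$ the
curve $\Gamma_\ep\subset\P^3$ is a union of two conics, which deform $L_2+C_1$
and $L_1+C_2$. Their planes form a singular quadric close to $x_0y_0=0$. By
Lemma \ref{quadrics} and Proposition \ref{closing}, it is the quadric over
$u=\infty$. So the member $u=\infty$ of the pencil is a sum of two divisors on
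the manifold $\wt\cz|_\Delta$. They restrict to $\wt S_1$ and $\wt S_2$, and we
obtain a deformation of the quadruple.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\wt Z$ be an SRCB manifold with $n\ge3$, and let $\wt\cz\to\Pi$ be
constructed from an admissible pencil $V$.
\begin{enumerate}
\item The family is a versal deformation of $(\wt Z,V)$.
\item Its restriction to $\Delta$ is a versal deformation of
$(\wt Z,\wt S_1,\wt S_2,V)$.
\item Let $n=3$. The family is a versal deformation of $\wt Z$. Let $\Pi'$ be
the blow-up of $\Pi$ along $\alpha_1=\alpha_4=0$ and along
$\alpha_2=\alpha_3=0$. Its fibre over the origin is $|A_1|\times|A_2|$. At each
point of this fibre the induced family is versal for the corresponding triple.
\item Let $n=4$. There is a dense Zariski open subset of
$H^1(\Theta_{\wt Z})$ such that every deformation of $\wt Z$ over $(\C,0)$ with
Kodaira--Spencer class in this subset is induced from the family, for some
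admissible $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{criterion} it suffices to show that every first order
deformation $\theta$ of $(\wt Z,V)$ comes from a tangent vector of $\Pi$. The
base scheme of $\theta$ is a deformation of $\Gamma$. Its classes at the four
nodes form a vector in $\C^4$, which depends linearly on $\theta$. On the
tangent space of $\Pi$ this linear map is $d\ep$, by Proposition
\ref{contract}, and $d\ep$ is surjective. So we may assume that $\theta$
deforms the nodes trivially.

Then the components $C_1$ and $C_2$ extend to first order, and the image of
$\theta$ in $H^1(N_{C_1})\oplus H^1(N_{C_2})$ vanishes. By \eqref{exact} and
Lemma \ref{smooth} we can subtract a tangent vector of $\Lambda$ and assume
that $\wt Z$ is deformed trivially.

Now $\theta$ only moves $V$ in $\Gr(2,H^0(F))$. The orbit of $V$ under $\Aut Q$
is open, so this motion is induced by a vector field on $Q$. Keeping $V$ fixed
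and moving $\nu$ by the opposite vector field gives an isomorphic deformation.
By Lemma \ref{smooth} it comes from a tangent vector of $\Lambda$.

(2) At the first and third node, $\Gamma$ is the curve $s_0t_0=0$ on a smooth
surface with local coordinates $s_0,t_0$. In a deformation of the quadruple
this equation remains a product, so these nodes are deformed trivially. The
other two nodes are accounted for by $\alpha_2$ and $\alpha_4$. The rest of the
argument in (1) applies unchanged, since the orbit of $(\wt S_1,\wt S_2,V)$
under $\Aut Q$ is open in the four-dimensional variety of such data.

(3) Here $H^1(F)=0$, so $V$ extends to every deformation of $\wt Z$. By (1) the
classifying map $\Pi\to B$ is a submersion. This proves the first claim.

Over $\alpha_1=\alpha_4=0$ the curve $C_1$ persists as a component of
$\Gamma_\ep$. The first direct image of $A_1|_{C_1}$ is then free of rank one.
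By Lemma \ref{cohom} and Nakayama's lemma, the cokernel of $\Phi_{A_1}$ maps
onto it. Hence $\Phi_{A_1}$ vanishes on $\alpha_1=\alpha_4=0$. Its two entries
have independent differentials by Proposition \ref{matrices}, so they generate
the ideal $(\alpha_1,\alpha_4)$. Likewise the entries of $\Phi_{A_2}$ generate
$(\alpha_2,\alpha_3)$. Thus $\Pi'$ is the pull-back of \eqref{triples} under
the submersion $\Pi\to B$, and the remaining claims follow.

(4) Along a curve germ in $B$ with parameter $z$, write $\Phi_F=z\Phi'(z)$. By
Proposition \ref{matrices}, the $2\times4$ matrix $\Phi'(0)$ is a surjective
linear function of the Kodaira--Spencer class. So for a dense Zariski open set
of classes it has rank two and its kernel $V$ is admissible. Then
$\ker\Phi'(z)$ is a deformation of $V$, and (1) applies.
\end{proof}

\section{The fibres of the family}\label{sec4}

The series \eqref{series} vanishes for $\kappa_0=\kappa_\infty=0$. For $n\ge4$
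this condition typically describes the Moishezon fibres.

\begin{proposition}\label{algdim}
The fibres with $\kappa_0=\kappa_\infty=0$ are Moishezon. Conversely, let
$n\ge4$ and suppose that every component of $D$ has type $(k,k)$ for some $k$.
Suppose also that $u\colon\wt D\to\P^1$ is unramified over $0$ and $\infty$,
and has at most one ramification point, a simple one, in each fibre. Then no
other fibre is Moishezon, and for $n\ge5$ all other fibres have algebraic
dimension one.
\end{proposition}

The hypothesis on $D$ holds for irreducible curves and for twistor spaces. The
hypothesis on $u$ then holds for general $V$.

\begin{proof}
We work with the fibre $Y'$ of $\cy$, which is bimeromorphic to that of
$\wt\cz$. Let $S$ be a general fibre of $u\colon Y'\to\P^1$. The lattice
$H^2(S,\Z)$ has a basis consisting of the class $m$ of $\co(1)$ on $P(h,c)$,
the class $l$ of the ruling, and the exceptional classes $d_1,\dots,d_{2n}$. We
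have $ml=1$ and $m^2=A_2^2F=2-n$.

If $\kappa_0=\kappa_\infty=0$, the determinants in Proposition \ref{closing}
are squares. So the ruling $l$ extends over both discs, and its members through
a fixed general point of $\Gamma_\ep$ of the form $[z]_1$ sweep out a compact
surface $\Sigma\subset Y'$. The divisor $\ce+n\Sigma$ restricts on $S$ to the
effective class $-K_S+nl$. Its square is $8+2n$, so it is big. A threefold with
a divisor which is big on the general fibre of a map to $\P^1$ is Moishezon.

Now suppose $\kappa_e\ne0$, and take $S$ over $U\cap U_e$. Let $I$ and $J$ be
the sets of indices belonging to $I_e$ and $J_e$. By the proof of Lemma
\ref{elementary}, the hyperplane class of the quadric is $m+\sum_J(l-d_j)$. So
the difference of its two rulings is
\[
\delta_J=m+(n-2)l-\sum_{j\in J}d_j .
\]
The determinant has a simple zero at $u_e=2\sqrt{\kappa_e}$. A loop around it
exchanges the two rulings and fixes the exceptional curves over the quadric.
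Its monodromy is therefore the reflection in $\delta_J$.

Loops in $U$ fix $m$ and $l$, and permute the $d_j$ by the monodromy group of
$\wt D$. This group is generated by transpositions, so it is the product of the
full symmetric groups of the components. By the hypothesis on $D$ it contains
an element exchanging $I$ and $J$. Hence every class invariant under monodromy
is orthogonal to $\delta_I+\delta_J$. As $\delta_I^2=\delta_J^2=-2$ and
$\delta_I\delta_J=n-2$, this non-zero class has square $2n-8\ge0$. By the Hodge
index theorem no invariant class has positive square. For $n\ge5$ every
non-zero invariant class has negative square.

If $Y'$ were Moishezon, we could restrict an ample class of a smooth projective
modification to its general fibre and push it down to $S$. This would give an
invariant class of positive square. Similarly, the polar divisor of a
meromorphic function which is not constant on $S$ gives a non-zero invariant
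class of non-negative square. So for $n\ge5$ every meromorphic function is a
function of $u$.
\end{proof}

In particular, under these hypotheses the general fibre over $\Delta$ is not
Moishezon. So the family in Theorem \ref{main}(2) cannot be obtained from a
projective family by birational transformations.

\section{Examples}\label{sec5}

\subsection{Twistor spaces}

For a LeBrun twistor space, $D$ consists of $n$ smooth curves $s=m_k(t)$, where
the $m_k$ are M\"obius transformations. Here $g=0$, so there are no period
equations. We have $\Pi=\Lambda\times(\C^4,0)$, where $\Lambda$ is a germ of
$\mathrm{PGL}_2(\C)^n$. On the $k$-th component $u=t\,m_k(t)$. The discs $J_0$
and $J_\infty$ are centred at $t=0$ and $t=\infty$. Up to a constant factor,
\[
T=t\exp\bigl([\psi_0(t\,m_k(t))]_-+[\psi_\infty(t\,m_k(t))]_+\bigr).
\]
The brackets denote the part with negative powers of $t$ in the Laurent
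decomposition around $J_0$, and the part with positive powers in that around
$J_\infty$. Let $x_k$ be the zero of $m_k$. Then the series \eqref{series}
begins with
\[
\psi_0=\kappa_0\Bigl(-\frac1{u^2}
+\frac1u\sum_{k=1}^n\frac1{x_k^2\,m_k'(x_k)}\Bigr)
+O\bigl((|\kappa_0|+|\kappa_\infty|)^2\bigr).
\]

Small real deformations of a twistor space are again twistor spaces
\cite{df,lb2}, and the real classes are Zariski dense in
$H^1(\Theta_{\wt Z})$. So by Theorem \ref{main}(4), these formulas describe the
general one-parameter family of twistor spaces through any LeBrun space over
$4\P^2$. For larger $n$ they describe all twistor deformations in which an
admissible pencil survives.

\subsection{A discriminant made of lines}

Let $D$ consist of $n$ lines from each ruling. On a line $t=\mathrm{const}$ we
find $\omega=0$, and on a line $s=\mathrm{const}$ we find $\omega=dh/h$. So $T$
is constant on the former and $h/T$ on the latter, and $a_0=a_\infty$ is
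constant. The fibres of $u$ are then the quadrics through one fixed quartic
curve $\Gamma_\ep\subset\P^3$, blown up in $2n$ fixed points of this curve.
Every fibre of $\wt\cz$ is therefore bimeromorphic to $\P^3$. This shows that
some hypothesis on $D$ is needed in Proposition \ref{algdim}.

\end{document}
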